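# A short proof of the Lie–Rinehart structure on the vector fields of a differentiable stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera-Carmona, Ortiz and Waldron proved that the dgla of vector fields on a differentiable stack acts on its two-term complex of functions, that its cohomology is a graded Lie–Rinehart algebra, and that these structures do not depend on the atlas. Their proof imports two separate Morita invariance theorems. We give a short, self-contained proof that uses neither. The complex of functions on a Lie groupoid $G$ is a direct summand of the complex of vector fields on $G\times\mathbb R$, and the action on it is the Lie bracket. The module axioms are therefore automatic, and all the invariance statements follow from one elementary restriction lemma.

## 1. The theorem

As in [HOW], manifolds are Hausdorff and paracompact. We allow components of different dimensions. An atlas of a differentiable stack $\mathcal X$ is a representable surjective submersion $M\to\mathcal X$ from a manifold. Its Lie groupoid is $M\times_{\mathcal X}M\rightrightarrows M$.

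Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, unit map $u$ and inversion $\iota$. The product $gh$ is defined when $sg=th$. Differentiating the structure maps gives the tangent groupoid $TG\rightrightarrows TM$, whose product and inverse we write as $v\cdot w$ and $v^{-1}$. The zero section $g\mapsto 0_g$ is a functor. For a vector field $Y$ on $G$, put
$$\overline Y=\iota_*Y,\qquad\text{so that}\qquad \overline Y(g)=Y(g^{-1})^{-1}.$$

**Vector fields.** The graded vector space $L(G)$ has two components.

- $L^0(G)$ consists of the *multiplicative* vector fields, those for which $X:G\to TG$ is a functor. We write $X_M$ for the induced vector field on $M$.
- $L^{-1}(G)$ consists of the *right-invariant* vector fields $a(g)=\alpha(tg)\cdot 0_g$, where $\alpha$ is a section of the Lie algebroid $A=u^*\ker ds$. Thus $L^{-1}(G)\cong\Gamma(A)$.

Put $\partial a=a+\overline a$ and $\partial X=0$. For homogeneous $x,y$, let $[\![x,y]\!]$ be the ordinary bracket $[x,y]$, except that $[\![x,y]\!]=0$ when both have degree $-1$.

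**Functions.** The complex $C(G)$ is
$$C^0(G)=C^\infty(M)\xrightarrow{\ \delta=t^*-s^*\ }C^1(G)=\{F\in C^\infty(G):F(gh)=F(g)+F(h)\}.$$
Put $R(G)=H^0C(G)=\ker\delta$, and define
$$X\bullet f=X_Mf,\qquad X\bullet F=XF,\qquad a\bullet f=0,\qquad a\bullet F=u^*(aF).\tag{1}$$

In [HOW] these objects are denoted $\mathfrak X_m^\bullet(G)$, $C_m^\bullet(G)$ and $C^\infty(M)^G$, and $\partial a$ is written $\alpha^r-\alpha^l$. When $G$ comes from an atlas of $\mathcal X$, they are by definition $\mathfrak X_m^\bullet(\mathcal X)$, $C_m^\bullet(\mathcal X)$ and $C^\infty(\mathcal X)$.

**Theorem.** *Let $G\rightrightarrows M$ be a Lie groupoid.*

**(a)** *$L(G)$ is a differential graded Lie algebra (dgla), and (1) makes $C(G)$ a dg module over it:*
$$\begin{aligned}\delta(x\bullet c)&=\partial x\bullet c+(-1)^{|x|}x\bullet\delta c,\\ [\![x,y]\!]\bullet c&=x\bullet(y\bullet c)-(-1)^{|x||y|}y\bullet(x\bullet c).\end{aligned}\tag{2}$$

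**(b)** *$R=R(G)$ is a commutative algebra, and $fx:=(t^*f)x$ makes $L(G)$ a complex of $R$-modules. The formula $\mathcal L_xf=x\bullet f$ defines a morphism $\mathcal L:L(G)\to\operatorname{Der}(R)$ of dglas and of $R$-modules, where $\operatorname{Der}(R)$ is placed in degree zero. Moreover,*
$$[\![x,fy]\!]=(\mathcal L_xf)\,y+f[\![x,y]\!].\tag{3}$$
*These structures descend to $H^\bullet L(G)$, making it a graded Lie–Rinehart algebra over $R$.*

**(c)** *Let $G_1,G_2$ come from atlases of the same stack or of equivalent stacks; in other words, let them be Morita equivalent. Then there are a Lie groupoid $K$ and surjective quasi-isomorphisms*
$$L(G_1)\leftarrow L(K)\to L(G_2),\qquad C(G_1)\leftarrow C(K)\to C(G_2)$$
*which induce algebra isomorphisms $R(G_1)\cong R(K)\cong R(G_2)$ and preserve every operation in (a) and (b). In particular, the pair $(L,C)$ and the complex of $R$-modules $L$ depend only on the stack up to quasi-isomorphism. The graded Lie–Rinehart algebra $H^\bullet L$ depends only on the stack up to isomorphism.*

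**(d)** *If the stack is equivalent to a manifold $M$, then $L$ and $C$ are quasi-isomorphic in this sense to $\mathfrak X(M)$ and $C^\infty(M)$ with their usual operations.*

This is the main theorem of [HOW], stated without a number in their introduction and made precise there as Theorems 2 and 3. Their sign $(-1)^{|f||x|}$ in the Leibniz rule equals $1$, since $|f|=0$.

## 2. Previous proofs, and what is new

Multiplicative vector fields and their bracket properties are due to Mackenzie and Xu [MX]. Hepworth [H] introduced vector fields on stacks. The Morita invariance of the dgla $L(G)$ was proved independently in [BL] and [OW].

- Berwick-Evans and Lerman [BL] use a category of generalized vector fields, defined through bibundles, and localization of bicategories.
- Ortiz and Waldron [OW] use the Morita theory of VB-groupoids [dHO] and an intermediate dgla of projectable sections.
- Bonechi, Ciccoli, Laurent-Gengoux and Xu [BCLX] extend the result to polyvector fields. They also pass through projectable fields, and construct homotopy inverses to both comparison maps using a connection and a partition of unity.

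The Morita invariance of $C(G)$ follows from Crainic's theorem on differentiable cohomology [C, Theorem 1]. More recently, Tang and Villatoro [TV] gave a general framework for Morita invariance of groupoid cohomologies, and Brahic [B] gave explicit transfer formulas that apply to deformation cohomology.

The only proof of the whole theorem that I know is the one in [HOW]. It takes the dgla as known and verifies the module axioms through four lemmas of identities. It then imports the invariance theorems of [OW] and [C], and checks that they are compatible with the two module structures.

**What is new is the proof.** It makes two simplifications.

1. *Functions need no separate theory.* We realize $C(G)$ as a direct summand of $L(G\times\mathbb R)$, on which $L(G)$ acts by the bracket (Lemma 3). This replaces both the identities of [HOW, §5] and the appeal to Crainic's theorem.
2. *The only comparison map is restriction to an open subset.* Restriction visibly preserves every operation, so there are no compatibilities to compute. We prove directly that it is a quasi-isomorphism, with one formula for surjectivity and one for the kernel (Lemma 2). This replaces the appeal to [OW].

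We also prove that $L(G)$ is a dgla (Lemma 1). Beyond the definitions, the proof uses only local sections and local lifts for submersions, partitions of unity, and elementary properties of the Lie bracket. None of the results cited above is used.

Several ingredients are borrowed. Comparing two groupoids inside their linking groupoid is a standard device, used for vector fields in [BL]. Gluing by partitions of unity appears in this setting in [H] and [BCLX]. Expressing multiplicativity through the graph of the multiplication is standard, and the three-term decomposition of $\partial a$ in Lemma 1 also appears in [dMHV, §3].

## 3. Three lemmas

Let $\Lambda=\{(g,h,gh)\}\subset G^3$ be the graph of the multiplication. It is a submanifold, and $T\Lambda$ is the graph of the multiplication of $TG$. Let $\mathfrak t(G)$ be the set of triples $(Y_1,Y_2,Y_3)$ of vector fields on $G$ such that $Y_1\times Y_2\times Y_3$ is tangent to $\Lambda$. Equivalently, for all composable $g,h$,
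$$Y_1(g)\cdot Y_2(h)\ \text{ is defined and equals }\ Y_3(gh).$$
Vector fields tangent to a submanifold form a Lie algebra, so **$\mathfrak t(G)$ is a Lie algebra under componentwise operations.**

A map of groupoids that preserves products is a functor. Also, $a$ is right-invariant exactly when $a(gh)=a(g)\cdot0_h$. Hence
$$X\in L^0(G)\iff(X,X,X)\in\mathfrak t(G),\qquad a\in L^{-1}(G)\iff(a,0,a)\in\mathfrak t(G).\tag{4}$$

**Lemma 1.** *$L(G)$ is a dgla.*

*Proof.* Bracketing the triples in (4) gives $[L^0,L^0]\subset L^0$ and $[L^0,L^{-1}]\subset L^{-1}$. The graded Jacobi identity is the ordinary one when at most one entry has degree $-1$. Otherwise all its terms vanish for degree reasons.

If $a(g)=\alpha(tg)\cdot0_g$, then $\overline a(g)=0_g\cdot\alpha(sg)^{-1}$. Therefore $0_g\cdot\overline a(h)=\overline a(gh)$ and $\overline a(g)\cdot a(h)=0_{gh}$, so $\mathfrak t(G)$ contains
$$(a,0,a),\qquad(0,\overline a,\overline a),\qquad(\overline a,a,0).$$
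Their sum is $(\partial a,\partial a,\partial a)$. Thus $\partial a\in L^0$.

For $a,b\in L^{-1}$, the bracket of $(a,0,a)$ and $(0,\overline b,\overline b)$ is $(0,0,[a,\overline b])$. It lies in $\mathfrak t(G)$, which forces $[a,\overline b]=0$. Furthermore, $Y\mapsto\overline Y$ preserves brackets, and it fixes each $X\in L^0$ because functors preserve inverses. These two facts give
$$[\partial a,b]=[a,b]=[a,\partial b],\qquad\partial[X,a]=[X,\partial a].\tag{5}$$
So $\partial$ is a graded derivation of $[\![\,,]\!]$. ∎

**Lemma 2 (restriction).** *Let $K\rightrightarrows N$ be a Lie groupoid, and let $M\subset N$ be an open and closed subset that meets every orbit. Put $G=s^{-1}(M)\cap t^{-1}(M)$. Then restriction $L(K)\to L(G)$ is a surjective quasi-isomorphism of dglas.*

*Proof.* Since $G$ is an open subgroupoid, restriction is a dgla morphism. It suffices to show that it is surjective with acyclic kernel. Put $P=s^{-1}(M)$. By hypothesis, $t:P\to N$ is a surjective submersion.

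*Surjectivity.* In degree $-1$, extend the section $\alpha$ from $M$ to $N$ by zero.

In degree $0$, let $X\in L^0(G)$. Cover $N$ by $V_0=M$ and open sets $V_i\subset N\setminus M$, each carrying a smooth section $\sigma_i:V_i\to P$ of $t$ and a smooth family of vectors
$$v_i(z)\in T_{\sigma_i(z)}K\qquad\text{with}\qquad ds(v_i(z))=X_M(s\sigma_i(z)).$$
For $i\neq0$ these exist when $V_i$ is small, because $t$ has local sections and $X_M$ lifts locally through the submersion $s$. On $V_0$ take the units $\sigma_0(z)=u(z)$ and $v_0(z)=X(u(z))$.

For an arrow $g$ with $tg\in V_i$ and $sg\in V_j$, conjugate $g$ into $G$, apply $X$, and conjugate back:
$$X_{ij}(g)=v_i(tg)\cdot X\big(\sigma_i(tg)^{-1}\,g\,\sigma_j(sg)\big)\cdot v_j(sg)^{-1}\ \in T_gK.$$
The products are defined by the condition on $ds(v_i)$ and $ds(v_j)$. Cancelling $v_j^{-1}\cdot v_j$ and using that $X$ is a functor gives
$$X_{ij}(g)\cdot X_{jk}(h)=X_{ik}(gh).\tag{6}$$

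Choose a partition of unity $(\chi_i)$ subordinate to $(V_i)$, and set
$$\widetilde X(g)=\sum_{i,j}\chi_i(tg)\,\chi_j(sg)\,X_{ij}(g).$$
This locally finite sum is a smooth vector field on $K$. On $G$ it equals $X_{00}=X$. For composable $g,h$, the identity $\sum_i\chi_i=1$ gives
$$\big(\widetilde X(g),\widetilde X(h),\widetilde X(gh)\big)=\sum_{i,j,k}\chi_i(tg)\chi_j(sg)\chi_k(sh)\,\big(X_{ij}(g),X_{jk}(h),X_{ik}(gh)\big).$$
By (6), each triple on the right is tangent at $(g,h,gh)$ to the graph of the multiplication of $K$. So is their linear combination. Hence $\widetilde X\in L^0(K)$.

*The kernel is acyclic.* Let $X\in L^0(K)$ vanish on $G$. We must show that there is exactly one section $\alpha$ with $\alpha|_M=0$ whose right-invariant field $a$ satisfies $\partial a=X$.

If $\alpha|_M=0$, then $\overline a$ vanishes on $P$, so $\partial a(p)=\alpha(tp)\cdot0_p$ for $p\in P$. The only candidate is therefore
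$$\alpha(tp)=X(p)\cdot0_{p^{-1}}\qquad(p\in P).\tag{7}$$
This product is defined because the base field of $X$ vanishes on $M$, and it lies in $A_{tp}$. Any other arrow of $P$ with the same target is $pg$ with $g\in G$, and $X(pg)=X(p)\cdot0_g$. So (7) defines a section $\alpha$ on all of $N$. It is smooth because $t|_P$ has local sections, and it vanishes on $M$, as one sees by taking $p$ to be a unit.

The functors $X$ and $\partial a$ now agree on $P$. Every arrow of $K$ has the form $pq^{-1}$ with $p,q\in P$, so they agree everywhere. ∎

Now let $G^+=G\times\mathbb R\rightrightarrows M$ be the product of $G$ with the additive group $\mathbb R$, so that
$$(g,\tau)(h,\tau')=(gh,\tau+\tau').$$
Put $e=\partial/\partial\tau$. We regard functions and vector fields on $G$ as $\tau$-independent ones on $G^+$, the latter with zero $e$-component. Then $L(G)$ is a sub-dgla of $L(G^+)$.

**Lemma 3 (functions are vector fields).** *The formulas $Jf=(t^*f)e$ and $JF=Fe$ define an injection $J:C(G)\to L(G^+)$ of degree $-1$ with $\partial J=J\delta$.*

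*(i) For $x\in L(G)$ and $c\in C(G)$, we have $x\bullet c\in C(G)$ and $J(x\bullet c)=[\![x,Jc]\!]$.*

*(ii) For a vector field $W$ on $G^+$, put $\varphi_W(g)=d\tau(W(g,0))$. Then $\pi W=\varphi_We$ is a chain projection of $L(G^+)$ onto the image of $J$.*

*Proof.* In $TG^+=TG\times T\mathbb R$, multiplication adds the $e$-components and inversion negates them. So for functions $\varphi,\varphi_1,\varphi_2,\varphi_3$ on $G$, we have $\overline{\varphi e}=-(\iota^*\varphi)e$ and
$$(\varphi_1e,\varphi_2e,\varphi_3e)\in\mathfrak t(G^+)\iff\varphi_3(gh)=\varphi_1(g)+\varphi_2(h)\ \text{ for all composable } g,h.\tag{8}$$
By (4), $\varphi e\in L^0(G^+)$ exactly when $\varphi\in C^1(G)$. Likewise $\varphi e\in L^{-1}(G^+)$ exactly when $\varphi(gh)=\varphi(g)$, that is, when $\varphi=t^*u^*\varphi$. Thus in each degree the image of $J$ consists of *all* elements of $L(G^+)$ of the form $\varphi e$ with $\varphi\in C^\infty(G)$. Also $\partial Jf=(t^*f-s^*f)e=J\delta f$.

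(i) Since $[x,\varphi e]=(x\varphi)e$, the image of $J$ is stable under $[\![x,\cdot\,]\!]$. Applying $J^{-1}$ to
$$[\![X,Jf]\!]=(t^*X_Mf)e,\qquad[\![X,JF]\!]=(XF)e,\qquad[\![a,Jf]\!]=0,\qquad[\![a,JF]\!]=(aF)e$$
gives the four formulas in (1).

(ii) Let $(W_1,W_2,W_3)\in\mathfrak t(G^+)$. Taking $e$-components in $W_3(gh,0)=W_1(g,0)\cdot W_2(h,0)$ and using (8) shows that $(\pi W_1,\pi W_2,\pi W_3)\in\mathfrak t(G^+)$. By (4), $\pi$ maps $L(G^+)$ into the image of $J$, which it fixes pointwise. Finally, $\varphi_{\overline W}=-\iota^*\varphi_W$. So $\pi$ commutes with $W\mapsto\overline W$, and hence with $\partial$. ∎

## 4. Proof of the theorem

**(a)** By Lemma 1, $L(G)$ and $L(G^+)$ are dglas. By Lemma 3(i), the injection $J$ turns the two identities (2) into the derivation rule and the Jacobi identity of $L(G^+)$. The shift in degree causes no signs, since neither identity involves $|c|$.

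**(b)** The space $R=\{f:t^*f=s^*f\}$ is a subalgebra of $C^\infty(M)$. For $f\in R$, the function $t^*f$ takes the same value at $g$, $h$, $gh$ and $g^{-1}$ whenever $g,h$ are composable. Multiplication by it therefore preserves $\mathfrak t(G)$ and commutes with $Y\mapsto\overline Y$. So $L(G)$ is a complex of $R$-modules.

By definition, $\mathcal L_a=0$ and $\mathcal L_X=X_M|_R$. For $f\in R$, the first identity in (2) gives $\delta(X\bullet f)=0$ and $\partial a\bullet f=0$. Hence $\mathcal L_X$ is a derivation of $R$, and $\mathcal L_{\partial a}=0$. The second identity in (2) shows that $\mathcal L$ preserves brackets. It is $R$-linear because $(fX)_M=fX_M$.

The fields $X$ and $a$ are $s$-related to $X_M$ and $0$ respectively, so $x(s^*f)=s^*(\mathcal L_xf)$ in both degrees. Thus (3) is the ordinary Leibniz rule for $[x,(s^*f)y]$, unless $x$ and $y$ both have degree $-1$, in which case every term is zero. All these operations are compatible with $\partial$, so they descend to cohomology.

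**(c)** Composing an atlas with an equivalence of stacks does not change its groupoid, up to isomorphism. So we may assume that $G_1,G_2$ come from atlases $M_1,M_2$ of one stack $\mathcal X$. Let $K$ be the Lie groupoid of the atlas $M_1\sqcup M_2$:
$$K=\bigsqcup_{k,l\in\{1,2\}}M_k\times_{\mathcal X}M_l\ \rightrightarrows\ M_1\sqcup M_2.$$
Each $M_k$ is open and closed, and the full subgroupoid on it is $G_k$. It meets every orbit because the projections $M_k\times_{\mathcal X}M_l\to M_l$ are surjective.

By Lemma 2, the restrictions
$$L(K)\to L(G_k)\qquad\text{and}\qquad L(K^+)\to L(G_k^+)$$
are surjective quasi-isomorphisms. The maps $J$ and $\pi$ of Lemma 3 commute with restriction. Hence restriction $C(K)\to C(G_k)$ is, up to a shift in degree, a direct summand of the second map. It is therefore a surjective quasi-isomorphism as well. In degree zero this says that the algebra homomorphism $R(K)\to R(G_k)$ is bijective.

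Brackets, derivatives of functions, products with functions, and pullbacks along structure maps all commute with restriction to an open subgroupoid. So the restriction maps preserve every operation in (a) and (b). In particular, they induce isomorphisms of graded Lie–Rinehart algebras on cohomology.

It remains to match one convention. In [HOW], a morphism of pairs $(L,C)\to(L',C')$ consists of a dgla map $\phi:L\to L'$ and a module map in the opposite direction, $\phi^*C'\to C$. Writing $r$ for restriction, we obtain quasi-isomorphisms in exactly that sense:
$$\big(L(K),C(K)\big)\xleftarrow{\ (\mathrm{id},\,r)\ }\big(L(K),r^*C(G_k)\big)\xrightarrow{\ (r,\,\mathrm{id})\ }\big(L(G_k),C(G_k)\big).$$

**(d)** By (c) we may use the identity atlas, whose groupoid is $M\rightrightarrows M$. Here $A=0$, every vector field is multiplicative, and every $F\in C^1$ satisfies $F=2F$. So $L=\mathfrak X(M)$ and $C=R=C^\infty(M)$, and the operations are the usual ones. ∎

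## 5. Two by-products

**The comparisons are canonical.** The choices in Lemma 2 serve only to prove surjectivity; the restriction maps themselves involve none. Two atlases of $\mathcal X$ thus give a canonical isomorphism $c_{21}=H(r_2)H(r_1)^{-1}$ of graded Lie–Rinehart algebras, where $r_k$ is restriction to $G_k$. For three atlases, restriction from the groupoid of $M_1\sqcup M_2\sqcup M_3$ factors through the pairwise unions. Hence $c_{32}c_{21}=c_{31}$.

**Compatibility with the van Est maps.** The compatibility statements of [HOW, Theorem 4], which are not part of the main theorem, also follow at once. The van Est maps are the identity on $\Gamma(A)$ and on $C^\infty(M)$. They send $X$ to the derivation $D_X=[X,\cdot\,]$ of $A$, with symbol $X_M$, and $F$ to the cocycle $\omega_F(a)=a\bullet F$.

The Jacobi identity and (5) give $D_{[X,Y]}=[D_X,D_Y]$ and $D_{\partial a}=[a,\cdot\,]$. So the van Est map on vector fields is a dgla morphism. Compatibility with the actions holds by definition in three of the four cases in (1). The remaining case is
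$$\omega_{X\bullet F}(a)=X_M\big(\omega_F(a)\big)-\omega_F(D_Xa),$$
which is the second identity in (2) for $(x,y,c)=(X,a,F)$.

## References

- **[B]** O. Brahic, *Explicit cohomological transfer for Morita equivalent Lie groupoids*, arXiv:2611.21212.
- **[BCLX]** F. Bonechi, N. Ciccoli, C. Laurent-Gengoux and P. Xu, *Shifted Poisson structures on differentiable stacks*, arXiv:1803.06685.
- **[BL]** D. Berwick-Evans and E. Lerman, *Lie 2-algebras of vector fields*, Pacific J. Math. 309 (2020), 1–34.
- **[C]** M. Crainic, *Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003), 681–721.
- **[dHO]** M. del Hoyo and C. Ortiz, *Morita equivalences of vector bundles*, arXiv:1612.09289.
- **[dMHV]** M. de Melo, J. S. Herrera-Carmona and F. Valencia, *Stratified vector fields on orbit spaces*, arXiv:2605.03174.
- **[H]** R. Hepworth, *Vector fields and flows on differentiable stacks*, Theory Appl. Categ. 22 (2009), 542–587.
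- **[HOW]** J. S. Herrera-Carmona, C. Ortiz and J. Waldron, *Vector fields and derivations on differentiable stacks*, arXiv preprint, December 2024.
- **[MX]** K. C. H. Mackenzie and P. Xu, *Classical lifting processes and multiplicative vector fields*, Quart. J. Math. Oxford (2) 49 (1998), 59–85.
- **[OW]** C. Ortiz and J. Waldron, *On the Lie 2-algebra of sections of an LA-groupoid*, J. Geom. Phys. 145 (2019), 103474.
- **[TV]** X. Tang and J. Villatoro, *Simplicial sheaves of modules and Morita invariance of groupoid cohomology*, arXiv:2509.07285.
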